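# SDEs driven by several time-changed Brownian motions and the order of their associated time-fractional equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic differential equation (SDE) whose driving process is time-changed by one inverse subordinator is associated with a time-fractional Kolmogorov equation. A molecule whose units are trapped independently needs one time-change per unit, and this correspondence then breaks down. This paper determines the large-scale motion of $N$ particles bound by a potential, when the $i$-th time-change is the inverse of a mixture of stable subordinators with smallest index $\beta_i$. Put $\gamma=1-\sum_i(1-\beta_i)$. If $\gamma>0$, the centre of mass obeys a time-fractional equation of order $\gamma$. If $\gamma=0$ and the subordinators are stable, it moves on the scale $\log t$ and has a hyperbolic secant limit law. If $\gamma<0$, it is a Brownian motion in logarithmic time. For isotropic potentials, slowly varying external forces are included. They lead, for $\gamma>0$, to the fractional Fokker–Planck equation of order $\gamma$ and the Einstein relation. The proofs rest on a homogenization theorem that is uniform over all continuous time-changes.

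## 1 Introduction

Time-fractional Kolmogorov equations describe particles that are repeatedly trapped, such as macromolecules in a cell. Hahn, Kobayashi and Umarov [11] identified the SDEs behind these equations. Let $Y$ solve a Lévy-driven SDE, and let $E$ be the inverse of an independent mixture of stable subordinators. Then $Y_{E_t}$ solves an SDE driven by a time-changed Lévy process, and its Kolmogorov equation has a time derivative of distributed order. Related results are in [8, 14, 16].

That theory has one clock, so all coordinates stop and start together. If a molecule consists of units that are trapped independently, the natural SDE is
$$dX^i_t=-\nabla_iV(X_t)\,dE^i_t+\sqrt2\,dB^i_{E^i_t},\qquad i=1,\dots,N, \tag{1.1}$$
where $V$ binds the units together and $E^1,\dots,E^N$ are independent inverse subordinators. The duality with a classical SDE used in [11] is no longer available. Does the molecule still obey a time-fractional equation, and of which order?

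This paper answers the question at large scales. If unit $i$ alone has order $\beta_i$, the answer is governed by
$$\gamma=1-\sum_{i=1}^N(1-\beta_i). \tag{1.2}$$
When $\gamma>0$, the rescaled centre of mass converges to a Brownian motion time-changed by an inverse $\gamma$-stable subordinator. In a slowly varying force field $b$, and for isotropic $V$, the limit solves an SDE of the class in [11], with Kolmogorov equation
$$\mathbf D_*^\gamma u=\tfrac{\sigma_*}2(\Delta u+b\cdot\nabla u). \tag{1.3}$$
Here $\mathbf D^\gamma_*$ is the Caputo derivative. When $\gamma\le0$, the molecule leaves that class. Its mean square displacement has order $(\log t)^2$ for $\gamma=0$ and stable clocks, and order $\log t$ for $\gamma<0$. Theorem 3.6 identifies the limit process in each case.

Two further results, Theorems 3.3 and 3.7, hold for arbitrary continuous clocks. They say that the centre of mass diffuses on the time scale given by the number of *rounds*, where a round is a time interval in which every clock advances by at least one unit.

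The closest earlier work is as follows. Beghin, Macci and Ricciuti [4] time-change the components of a given Markov process separately and obtain equations in two time variables. In that construction no component feels the current position of another. Chiarini, Floreani and Sau [9] derive a fractional kinetics equation from interacting trap models. A logarithmic clock was found by Lomholt et al. [15] for a chain of states with ageing clocks. Sanders et al. [21] used it, with scaling arguments and simulations, to predict ultraslow motion of subdiffusive particles in a single file. Theorem 3.6 proves such a slowdown for bound clusters and locates its threshold. For independent regenerative sets, (1.2) is the classical index of their intersection [1, 12]. To our knowledge, no scaling limit for (1.1) was known.

All limits below are in the sense of finite-dimensional distributions. The case $\gamma=0$ is treated only for stable clocks, and infinite systems such as that of [21] are not treated.

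Section 2 fixes the assumptions and collects known facts. Section 3 contains the main results, most of the proofs, and examples. Section 4 treats $\gamma=0$ by means of Bessel processes. Section 5 treats external forces.

## 2 Preliminaries and auxiliaries

Let $N\ge2$. A configuration $x\in(\mathbb R^d)^N$ has *centre* $\bar x=N^{-1}\sum x_i$ and *shape* $q=(x_i-\bar x)_i$. Shapes form a linear space $Q$. A function is *invariant* if it depends only on $q$.

We assume that $V$ is smooth and invariant, that its derivatives of order at least two are bounded, and that $V$ is the sum of a bounded function and a uniformly convex $C^2$ function on $Q$. An example is $V=\sum V_{ij}(x_i-x_j)$, summed over the edges of a connected graph, where each $V_{ij}$ is a smooth, compactly supported perturbation of a positive definite quadratic form. Let $\mu$ be the probability measure on $Q$ proportional to $e^{-V}dq$. It has all moments.

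For a proper subset $S\subset\{1,\dots,N\}$, let $\Pi_S$ denote averaging over $(x_i)_{i\in S}$ with density proportional to $e^{-V}$, the other coordinates being fixed. The convex part of $V$ is uniformly convex in these variables. The Bakry–Émery criterion and the Holley–Stroock lemma [2] give
$$\Pi_S(F-\Pi_SF)^2\le C\sum_{i\in S}\Pi_S|\nabla_iF|^2. \tag{2.1}$$
For $k\notin S$, the difference $\Pi_S\nabla_kF-\nabla_k\Pi_SF$ is the conditional covariance of $F$ and $\nabla_kV$. Applying (2.1) to $\nabla_kV$ gives, as in [18],
$$|\Pi_S\nabla_kF-\nabla_k\Pi_SF|^2\le C\,\Pi_S(F-\Pi_SF)^2. \tag{2.2}$$

We work in two settings.

- **(I)** $F=\theta\cdot\bar x+h$, with *slope* $\theta\in\mathbb R^d$ and $h\in L^2(\mu)$. Norms are those of $L^2(\mu)$. They are applied only to invariant functions, such as $\nabla_iF$ and $F-\Pi_SF$.
- **(II)** $F\in L^2(e^{-V}dx)$, with the norm of that space.

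In both, $\Pi_S$ is an orthogonal projection. In (I), $\Pi_S$ acts on invariant functions as $\mu$ when $|S|=N-1$. The operators $L_i=\Delta_i-\nabla_iV\cdot\nabla_i$ satisfy $\langle G,L_iF\rangle=-\langle\nabla_iG,\nabla_iF\rangle$. To see this in (I), use coordinates in which $x_j=0$ for some $j\ne i$.

A *clock* is a continuous nondecreasing function. For deterministic clocks, (1.1) has a unique solution, which is a time-inhomogeneous Markov process. Let $P_I$ be its transition operator over $I=[s,t]$. The *backward solution* $F_v=P_{[v,t]}F$ satisfies
$$dF_v=-\sum_iL_iF_v\,dE^i_v.$$
This is the classical backward equation once $\sum E^i$ is taken as the time variable. In computations we take $F$ smooth with bounded derivatives of all positive orders in (I), and Schwartz in (II). These classes are preserved by $P_I$, and the estimates extend by density.

The *dissipation* on $I$ is $\mathcal D=\sum_i\int_I\|\nabla_iF_v\|^2dE^i_v$. In (II), and in (I) when $\theta=0$,
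$$\|F_t\|^2-\|F_s\|^2=2\mathcal D. \tag{2.3}$$
Integration by parts also shows that $\mu$ is invariant for the shape $q_t$. If $q_0\sim\mu$, the increments of $\bar X$ have mean zero.

Write $E^i(I)=E^i_t-E^i_s$. The interval $I$ is an *$S$-round* if $E^i(I)\ge1$ for all $i\in S$, and a *round* if this holds for all $i$. It is *short* if $\min_iE^i(I)\le1$, and an *exact round* if the minimum equals $1$. An index attaining the minimum is called *slow*. Let $K(I)$ be the largest number of non-overlapping rounds in $I$. Then $I$ splits into $K(I)$ exact rounds followed by one short interval.

The random clocks are independent of each other, of $B$, and of $X_0$. The clock $E^i$ is the inverse of a subordinator $D^i$ with Laplace exponent
$$\phi_i(s)=\int_{(0,1]}s^\beta\varrho_i(d\beta),\qquad \beta_i:=\min\operatorname{supp}\varrho_i>0,$$
where $\varrho_i$ is a finite nonzero measure. If $\beta_i=1$, then $dE^i$ is a multiple of $dt$. We call $i$ *anomalous* if $\beta_i<1$, and assume that at least one index is anomalous. For such $i$, the Lévy measure has a positive decreasing density $\pi_i$.

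Each $\phi_i$ is a complete Bernstein function, regularly varying at $0$ with index $\beta_i$. Hence $U_i(t)=\mathbb E E^i_t$ has a positive, continuous, nonincreasing density $u_i$, and for $t\ge1$ we have $U_i(t)\asymp tu_i(t)\asymp1/\phi_i(1/t)$; see [6, 7, 22]. Put
$$w(t)=\prod_iu_i(t),\qquad a(t)=\frac{t^{1-N}}{\prod_i\phi_i(1/t)}.$$
Then $a$ is regularly varying with index $\gamma$, and $tw(t)/a(t)$ has a positive limit.

Let $Z^i$ be a squared Bessel process of dimension $\delta_i=2(1-\beta_i)$ started at $0$. Its local time
$$\lim_{\epsilon\to0}\epsilon^{-\delta_i/2}\int_0^t1_{\{Z^i_v\le\epsilon\}}\,dv \tag{2.4}$$
is a constant multiple of an inverse $\beta_i$-stable subordinator [17]. For $\beta_i=1$ we have $Z^i\equiv0$, and (2.4) equals $t$. If the $Z^i$ are independent, their sum is a squared Bessel process of dimension $2(1-\gamma)$. It has no zeros at positive times when $\gamma\le0$ [20, Ch. XI].

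Finally, we use the following consequence of Kingman's subadditive ergodic theorem.

**(E)** Let $\Phi(k,n)$, $0\le k<n$, be a stationary, ergodic, integrable family of nonnegative definite matrices with $|\Phi(k,n)-\Phi(k,l)-\Phi(l,n)|\le C$. Then $\Phi(0,n)/n$ converges to a constant matrix almost surely and in $L^1$. The limit is positive definite if $\Phi\ge c\kappa\,\mathrm{Id}$ for a stationary superadditive family $\kappa\ge0$ that does not vanish identically.

## 3 Main results and examples

We begin with deterministic clocks. The constants in the next three statements do not depend on the clocks. The induction over subsets in Lemma 3.1 has an analogue in the theory of unrestricted products of projections [3, 10].

**Lemma 3.1.** *Let $S$ be a proper subset. Let $I$ be an $S$-round with $E^k(I)\le1$ for all $k\notin S$. In either setting, every backward solution satisfies*
$$\sup_{v\in I}\|F_v-\Pi_SF_v\|^2\le C\mathcal D.$$

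*Proof.* Put $G=F-\Pi_SF$. Since $G$ is orthogonal to the range of $\Pi_S$,
$$d\|G\|^2=2\sum_i\langle\nabla_iG,\nabla_iF\rangle\,dE^i.$$
For $i\in S$ we have $\nabla_iG=\nabla_iF$. For $k\notin S$, (2.2) bounds both $\|\nabla_kG\|$ and $\|\nabla_k\Pi_SF\|$ by $\|\nabla_kF\|+C\|G\|$. Applied to $G$, it gives $\|\Pi_S\nabla_kG\|\le C\|G\|$. As $\nabla_k\Pi_SF$ lies in the range of $\Pi_S$,
$$d\|G\|^2=2\sum_i\|\nabla_iG\|^2dE^i+\sum_{k\notin S}R_k\,dE^k,\qquad |R_k|\le C\|G\|\bigl(\|\nabla_kF\|+\|G\|\bigr). \tag{3.1}$$
The clocks outside $S$ advance by at most $1$. Gronwall's inequality, used in both time directions, therefore gives
$$\sup_I\|G\|^2\le C\Bigl(\inf_I\|G\|^2+\mathcal D\Bigr).$$

It remains to find one time at which $\|G\|^2\le C\mathcal D$. We use induction on $|S|$, the case $S=\emptyset$ being trivial. Choose $J\subset I$ with $\min_{i\in S}E^i(J)=1$, and let $j\in S$ attain the minimum. The induction hypothesis applies to $S'=S\setminus\{j\}$ on $J$. Thus $H=\Pi_{S'}F$ satisfies $\|F-H\|^2\le C\mathcal D$ throughout $J$.

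Since $E^j(J)=1$, there is a time in $J$ at which $\|\nabla_jF\|^2\le\mathcal D$. At that time, (2.1) and (2.2) give
$$\|H-\Pi_SF\|^2\le C\|\nabla_jH\|^2\le C\bigl(\|\nabla_jF\|^2+\|F-H\|^2\bigr)\le C\mathcal D.\qquad\square$$

**Lemma 3.2.** *There are constants $\rho<1$ and $c>0$ such that the following hold in setting* (I).

1. *If $S$ is proper, the clocks outside $S$ are constant on $I$, and $I$ contains $n$ non-overlapping $S$-rounds, then $\|P_I-\Pi_S\|_{L^2(\mu)}\le\rho^n$.*
2. *$\|P_I-\mu\|_{L^2(\mu)}\le\rho^{K(I)}$ for every $I$.*
3. *On an exact round, a backward solution of slope $\theta$ has $\mathcal D\ge c|\theta|^2$.*

*Proof.* In part 1, $\Pi_SF_v$ is constant in $v$, and $y_v=\|F_v-\Pi_SF_v\|^2$ is nondecreasing. On an $S$-round $[s,t]$, Lemma 3.1 gives $y_s\le C\mathcal D=\frac C2(y_t-y_s)$. Hence $y_s\le\rho^2y_t$.

On an exact round with slow index $j$, take $S=\{j\}^c$. The same argument, applied to the variance of $F_v$, proves part 2. For slope $\theta$, we have $\Pi_SF=\theta\cdot x_j+\text{const}$. So (2.2) gives $|\theta|\le\|\nabla_jF\|+C\|F-\Pi_SF\|$. Choose a time at which $\|\nabla_jF\|^2\le\mathcal D$ and use Lemma 3.1. $\square$

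From now on $q_0\sim\mu$. For $I=[s,t]$, put $\Delta(I)=\bar X_t-\bar X_s$. Let $\Sigma(I)$ be its covariance matrix given the clocks. The next proof uses a martingale approximation in the manner of [13].

**Theorem 3.3.** *For arbitrary deterministic clocks:*

1. $cK(I)\,\mathrm{Id}\le\Sigma(I)\le C(1+K(I))\,\mathrm{Id}$.
2. $|\Sigma(I\cup J)-\Sigma(I)-\Sigma(J)|\le C$ *for adjacent intervals.*
3. *Let $I_1,\dots,I_n$ be consecutive intervals with union $I$, and let $|\theta_l|\le1$. The quadratic Wasserstein distance between the law of $\sum_l\theta_l\cdot\Delta(I_l)$ and the centred normal law with variance $\sum_l\theta_l^T\Sigma(I_l)\theta_l$ is at most $C_n(1+K(I))^{1/4}$.*

*Proof.* Let $I$ be short, with slow index $j$, and write $\bar X=X^j-q^j$. By (1.1) and stationarity of the shape, $\|\Delta(I)\|_p\le C_p$ for every $p<\infty$.

For general $I=[s,t]$, let $\chi_I(q)=\mathbb E[\Delta(I)\mid q_s=q]$. Interpolating Lemma 3.2(2) with the trivial $L^\infty$ bound shows that $P_I-\mu$ decays geometrically in $K(I)$ on $L^p(\mu)$, for $2\le p<\infty$. Split $I$ into $K(I)+1$ short pieces and sum the geometric series. This gives
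$$\|\chi_I\|_{L^p(\mu)}\le C_p. \tag{3.2}$$

The backward solution with terminal value $\theta\cdot\bar x$ is $F_v=\theta\cdot(\bar x+\chi_{[v,t]})$. The process $M_v=F_v(X_v)-F_s(X_s)$ is a continuous martingale, and
$$M_t=\theta\cdot\Delta(I)-\theta\cdot\chi_I(q_s),\qquad d\langle M\rangle=2\sum_i|\nabla_iF_v|^2(q_v)\,dE^i_v.$$
Its increment over each short piece has $L^4$ norm at most $C|\theta|$. By Lemma 3.2(3), its increment over each exact round has variance at least $c|\theta|^2$. Since $M_t$ is orthogonal to $\chi_I(q_s)$, part 1 follows.

For part 2, let $J$ follow $I$. The cross-covariance is $\mathbb E[\Delta(I)\otimes\chi_J(q_t)]$. By (3.2) and Lemma 3.2(2), a short piece of $I$ separated from $t$ by $k$ rounds contributes at most $C\rho^k$.

For part 3, concatenate the martingales belonging to the pairs $(I_l,\theta_l)$, and call the result $M$. Its final value differs from $\sum\theta_l\cdot\Delta(I_l)$ by $O(1)$ in $L^2$. The increments of $\langle M\rangle$ over the short pieces are bounded in $L^2$, by the Burkholder–Davis–Gundy inequality. Each is a function of the shape on its piece. By the Markov property and Lemma 3.2(2), their covariances decay geometrically.

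Thus, with $\varsigma=\sum\theta_l^T\Sigma(I_l)\theta_l$, the total bracket satisfies $\mathbb E|\langle M\rangle-\varsigma|\le C_n(1+K(I))^{1/2}$. Write $M=B'_{\langle M\rangle}$ with a Brownian motion $B'$. Optional stopping gives $\mathbb E|B'_{\langle M\rangle}-B'_\varsigma|^2=\mathbb E|\langle M\rangle-\varsigma|$. $\square$

We now turn to the random clocks of Section 2.

**Lemma 3.4.**

1. *If $\gamma>0$, then $\mathbb EK([0,t])\le Ca(t)$ for $t\ge1$.*
2. *If $\gamma=0$ and all $D^i$ are stable, then $\mathbb EK([0,t])\le C(\log t)^2$ for $t\ge2$.*
3. *If $\gamma<0$ and $L>1$, the variables $K([s,Ls])$, $s\ge1$, are uniformly integrable.*

*Proof.* Fix a family of non-overlapping rounds. A round has class $0$ if its length is at most $1$, and class $k\ge1$ if its length lies in $(2^{k-1},2^k]$. A round of class $k$ lies in some $J_{k,j}=[j2^k,(j+2)2^k]$ with $j\ge0$.

The interval $J_{0,j}$ contains at most $\prod_iE^i(J_{0,j})$ rounds. For $k\ge1$, the interval $J_{k,j}$ contains at most four rounds of class $k$, and none unless every $D^i$ visits it. The strong Markov property of $D^i$ and regular variation give
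$$\mathbb P(D^i\text{ visits }J_{k,j})\le\frac{U_i((j+3)2^k)-U_i(j2^k)}{U_i(2^k)}\le C\,\frac{u_i((j+1)2^k)}{u_i(2^k)}.$$
So for every $k\ge0$, the number of class $k$ rounds in $J_{k,j}$ is bounded by a variable with mean at most
$$C\,w((j+1)2^k)/w(2^k). \tag{3.3}$$

Sum (3.3) over $j\le t/2^k$ and $2^k\le2t$. If $\gamma>0$, Karamata's theorem bounds the sum over $j$ by $Ctw(t)/(2^kw(2^k))$, which is summable in $k$. In part 2, (3.3) equals $C/(j+1)$.

If $\gamma<0$, Potter's bound shows that (3.3) is at most $C(j+1)^{\gamma/2-1}$. Let $1/s\le\eta\le1/4$. The rounds in $[s,Ls]$ of length at most $\eta s$ contribute at most $C\eta^{|\gamma|/2}$ in mean, and there are at most $L/\eta$ longer ones. For bounded $s$, use $K([s,Ls])\le E^1_{Ls}$. $\square$

When $\gamma\le0$, we need the limit of infinitely fast clocks. Let $\ell^1,\dots,\ell^N$ be clocks and put $\mathcal R_i=\operatorname{supp}d\ell^i$. Call a compact interval $I$ *admissible* if:

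- (a) each $\mathcal R_i$ is either the whole time axis, or is nowhere dense and avoids the endpoints of $I$;
- (b) no point of $I$ belongs to all the $\mathcal R_i$;
- (c) for every $S$, every open interval meeting $\bigcap_{i\in S}\mathcal R_i$ contains infinitely many disjoint intervals on which all $\ell^i$, $i\in S$, have positive increments.

A sequence of clocks $E^{n,i}$ *saturates* $\ell$ on $I$ if, for every compact interval $J\subset I$, we have $E^{n,i}(J)\to\infty$ when $\ell^i(J)>0$, and $E^{n,i}(J)=0$ for large $n$ when $J\cap\mathcal R_i=\emptyset$.

**Lemma 3.5.** *If $I$ is admissible, then $\Sigma(I)$ converges to one and the same matrix $\Sigma^\infty(I)$ along every saturating sequence.*

*Proof.* We first show that $P_J$ converges in norm on $L^2(\mu)$, to a limit independent of the sequence, for every admissible $J\subset I$. We use induction on the size of $S=\{i:\mathcal R_i\cap J\ne\emptyset\}$.

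If $J$ meets $\bigcap_{i\in S}\mathcal R_i$, then $S$ is proper by (b), and the interior of $J$ meets this set by (a). By (c) and Lemma 3.2(1), $P_J\to\Pi_S$. Otherwise, by compactness, $J$ splits into finitely many admissible intervals, each of which misses some $\mathcal R_i$ with $i\in S$. The induction hypothesis applies to each of them.

In the same way, split $I$ into finitely many admissible intervals, each missing some $\mathcal R_j$. For large $n$, particle $j$ is frozen on such an interval, so the increment of $\bar X$ there is minus the increment of $q^j$. Hence $\Sigma(I)$ is a fixed finite sum of terms $\langle f,P_Jg\rangle$ with linear functions $f,g$ on $Q$. $\square$

Let $K^\infty(I)$ be the largest number of non-overlapping subintervals on which all $\ell^i$ have positive increments. Using the sequence $n\ell$, we see that parts 1 and 2 of Theorem 3.3 hold for $\Sigma^\infty$ and $K^\infty$.

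If the $\ell^i$ are independent inverse $\beta_i$-stable subordinators and $\gamma\le0$, every fixed interval in $(0,\infty)$ is almost surely admissible. Indeed, (a) and (b) follow from the Bessel representation. For (c), stop at the first common zero of the $Z^i$, $i\in S$, after a rational time. By the strong Markov property, all their local times increase immediately afterwards. Continuity then yields infinitely many disjoint intervals as required.

**Theorem 3.6.** *Let $X$ solve (1.1) with $\bar X_0=0$ and $q_0\sim\mu$. Let $W$ be a standard Brownian motion in $\mathbb R^d$. In each case below there are a positive definite matrix $\Sigma_*$ and a process $A$, independent of $W$, such that the stated process converges to $\Sigma_*^{1/2}W_{A_\tau}$, $\tau>0$, in finite-dimensional distributions as $\lambda\to\infty$.*

1. *If $\gamma>0$, the process is $a(\lambda)^{-1/2}\bar X_{\lambda\tau}$, and $A$ is the inverse of a standard $\gamma$-stable subordinator.*
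2. *If $\gamma=0$ and all $D^i$ are stable, the process is $(\log\lambda)^{-1}\bar X_{\lambda^\tau}$, and $A_\tau$ is the exit time of a one-dimensional Brownian motion from $[-\tau,\tau]$.*
3. *If $\gamma<0$, the process is $(\log\lambda)^{-1/2}\bar X_{\lambda^\tau}$, and $A_\tau=\tau$.*

*Moreover, $\mathbb E|\bar X_t|^2$ has order $a(t)$, $(\log t)^2$ and $\log t$, respectively.*

*Proof.* Let $\varepsilon$ be the spatial factor and $t_\lambda(\tau)$ the time argument in the statement. By Theorem 3.3, it suffices to prove that
$$\varepsilon^2\,\Sigma([0,t_\lambda(\tau)])\Longrightarrow A_\tau\Sigma_* \tag{3.4}$$
in finite-dimensional distributions. Indeed, $\varepsilon^2K([0,t_\lambda(\tau)])$ is then tight, and the rescaled Gaussian approximation has error $O_{\mathbb P}(\varepsilon^{1/2})$. The upper bounds for $\mathbb E|\bar X_t|^2$ follow from Lemma 3.4, and the lower bounds from Fatou's lemma. Case 2 of (3.4) is proved in Section 4.

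*Case 1.* We construct common regeneration times by splitting the Lévy measures. For each anomalous $i$, mark every jump of $D^i$ of size $z\le2$ independently with probability $\pi_i(2)/\pi_i(z)$. The marked jumps then have constant intensity on $(0,2]$.

Call an integer $n\ge1$ *common* if every anomalous $D^i$ has a marked jump from $(n-1,n)$ into $(n,n+1)$. By the compensation formula, this has probability
$$p_n=\prod_{i\text{ anomalous}}\pi_i(2)\bigl(U_i(n)-U_i(n-1)\bigr)\sim c\,w(n).$$
Given that $n$ is common, and given the paths before these jumps, the landing points are independent and uniform on $(n,n+1)$. Thus the common integers $n_1<n_2<\cdots$ form a delayed renewal process, and the clock increments on the blocks $[n_k,n_{k+1}]$ are independent and identically distributed.

If $\xi$ has the inter-arrival law, then
$$\frac{\mathbb Ee^{-sn_1}}{1-\mathbb Ee^{-s\xi}}=\sum_np_ne^{-sn}\sim c'a(1/s)\to\infty\qquad(s\to0).$$
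So $\xi<\infty$ almost surely, and there are infinitely many common integers with positive probability. The Hewitt–Savage law, applied to the unit-time increments of the marked subordinators, makes this probability one. The same display shows that $\xi$ is in the domain of attraction of the $\gamma$-stable law. If $\nu(t)$ counts the common integers up to $t$, inversion gives
$$\nu(\lambda\tau)/(c'a(\lambda))\Longrightarrow A_\tau. \tag{3.5}$$

The variables $K_k=K([n_k,n_{k+1}])$ have finite mean. Otherwise $K([0,t])/\nu(t)\to\infty$ almost surely, contradicting (3.5) and Lemma 3.4(1). Hence (E) applies to $\Sigma([n_k,n_l])$. Its limit $\Sigma'$ is positive definite by Theorem 3.3(1), because all clocks tend to infinity. Since $K_k/k\to0$, the incomplete blocks are negligible, and $\Sigma([0,t])/\nu(t)\to\Sigma'$ almost surely. With (3.5), this proves (3.4).

*Case 3.* Let the $\ell^i$ be independent inverse $\beta_i$-stable subordinators. Put $\Phi(k,n)=\Sigma^\infty([e^k,e^n])$. This family is stationary by self-similarity. It is ergodic because scaling is mixing, by Blumenthal's zero-one law.

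As $s\to\infty$, the subordinators $s^{-1}D^i_{\,\cdot/\phi_i(1/s)}$ converge to stable subordinators in the $J_1$ topology. Along any sequence, Skorokhod's representation makes this convergence almost sure. The inverses then converge locally uniformly. A compact interval inside a jump of the limit lies inside a jump of all late approximants. Therefore the clocks $v\mapsto E^i_{sv}$ saturate $\ell$.

By Lemmas 3.5 and 3.4(3), $\Sigma([s,e^ms])$ converges in law to $\Phi(0,m)$ and is uniformly integrable. Hence (E) applies to $\Phi$ and gives a positive definite limit $\Sigma_*$. Moreover,
$$\lim_{s\to\infty}\mathbb E\bigl|\Sigma([s,e^ms])-m\Sigma_*\bigr|=\mathbb E|\Phi(0,m)-m\Sigma_*|=o(m).$$
Split $[1,t]$ at the points $e^{km}$ and use Theorem 3.3(2). This gives
$$\limsup_{t\to\infty}\mathbb E\left|\frac{\Sigma([0,t])}{\log t}-\Sigma_*\right|\le\frac{o(m)+C}{m}.$$
Letting $m\to\infty$ proves (3.4). $\square$

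Next we add external forces. Let $b_1,\dots,b_N$ be smooth vector fields, bounded together with all their derivatives, and put $b=\sum b_i$. Consider
$$dX^i_t=\bigl(-\nabla_iV(X_t)+\varepsilon b_i(\varepsilon X^i_t)\bigr)dE^i_t+\sqrt2\,dB^i_{E^i_t}. \tag{3.6}$$
Let $P^\varepsilon_I$ be its transition operators, and let $T_\tau$ be the semigroup generated by $\mathcal L=\frac12(\Delta+b\cdot\nabla)$. Put $\mathcal H=L^2(dy\otimes\mu)$, where $y=\varepsilon\bar x$. The matrices $\Sigma(I)$ and $\Sigma_*$ still refer to (1.1).

**Theorem 3.7.** *Suppose that $d=1$, or that $V$ is unchanged when one orthogonal map is applied to all particles. Thus $\Sigma(I)=\sigma(I)\mathrm{Id}$ and $\Sigma_*=\sigma_*\mathrm{Id}$.*

1. *Let $f$ be a Schwartz function and $R<\infty$. For small $\varepsilon$, arbitrary deterministic clocks, and every $I$ with $K(I)\le R\varepsilon^{-2}$,*
$$\bigl\|P^\varepsilon_I[f(\varepsilon\bar x)]-(T_{\varepsilon^2\sigma(I)}f)(\varepsilon\bar x)\bigr\|_{\mathcal H}\le C\sqrt\varepsilon.$$
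*The constant depends only on $V$, the $b_i$, $R$, and finitely many seminorms of $f$.*

2. *In any case of Theorem 3.6, let $\varepsilon$ be the spatial factor. Let $X$ solve (3.6), where $\varepsilon\bar X_0$ has a fixed square-integrable density and is independent of $q_0\sim\mu$. Then the rescaled centre converges in finite-dimensional distributions to the solution of*
$$dY_\tau=\tfrac{\sigma_*}2\,b(Y_\tau)\,dA_\tau+\sqrt{\sigma_*}\,dW_{A_\tau} \tag{3.7}$$
*with that initial density.*

The proof is in Section 5. In (3.7) the mobility equals the diffusion constant, which is the Einstein relation at unit temperature.

**Remark 3.8.** For $\gamma>0$, equation (3.7) belongs to the class of [11, Section 3], so its Kolmogorov equation is (1.3). The normalization $a(t)$ corresponds to an exponent $\phi$ with $\phi(s)/s=\prod_i(\phi_i(s)/s)$. Now $\phi_i(s)/s$ is the Laplace transform of the memory kernel of unit $i$. At large scales, binding therefore convolves the memory kernels.

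For $\gamma=0$ and no force, put $|\xi|_*=(\xi^T\Sigma_*\xi)^{1/2}$. The limit has characteristic function $1/\cosh(\tau|\xi|_*)$. Its associated pseudo-differential equation is
$$\partial_\tau u=-|\mathbf D_y|_*\tanh\bigl(\tau|\mathbf D_y|_*\bigr)\,u,\qquad \mathbf D_y=-i\nabla_y.$$
For $\gamma<0$, the equation is $\partial_\tau u=\frac12\Sigma_*:\nabla^2u$.

**Remark 3.9.** No Brownian motion time-changed by an independent inverse subordinator $E'$ has the limit laws of cases 2 and 3 on these scales. Otherwise $E'_t/h(t)$ would converge in law to a positive multiple of $A_1$, with $h$ slowly varying. Put $U(t)=\mathbb EE'_t$. The standard bounds $\mathbb E(E'_t)^k\le k!\,U(t)^k$ and the Paley–Zygmund inequality give $U=O(h)$, and hence convergence of moments. So $U$ is slowly varying, and Karamata's theorem gives $\mathbb E(E'_t)^2\sim2U(t)^2$. But $\mathbb EA_1^2/(\mathbb EA_1)^2$ equals $5/3$ in case 2 and $1$ in case 3.

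*Example 1. Identical units.* For $N$ units with stable clocks of order $\beta$, we have $\gamma=1-N(1-\beta)$. The molecule is fractional precisely when $N<1/(1-\beta)$. For $\beta=3/4$ and $N=2,3,4,5$, the mean square displacement has order $t^{1/2}$, $t^{1/4}$, $(\log t)^2$ and $\log t$. If instead one unit has order $\beta$ and all others are normal, then (1.1) contains both $dt$ and $dE_t$ terms, and $\gamma=\beta$.

*Example 2. The constants for a dimer.* Let $N=2$ and $\beta_1+\beta_2\le1$. Put $\Gamma=\operatorname{Cov}_\mu(x_1-x_2)$. At infinite speed the two particles move in alternate phases, and each phase resamples $x_1-x_2$. Hence $\Sigma^\infty(I)=n(I)\Gamma+O(1)$, where $n(I)$ counts the phases.

Successive phase lengths are multiplied by independent stable overshoots. These have densities $\pi^{-1}\sin(\pi\beta_i)\,z^{-\beta_i}/(1+z)$, with $i$ alternating, and their logarithms have means $\pi\cot\pi\beta_i$. So for $\beta_1+\beta_2<1$,
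$$\Sigma_*=\frac{2\,\Gamma}{\pi(\cot\pi\beta_1+\cot\pi\beta_2)}.$$
For $\beta_1+\beta_2=1$, two phases correspond to one return trip between $0$ and $1$ of the diffusion $\Theta^1$ in Section 4. The mean duration of a trip is the product of the total speed and scale measures, which is $\pi^2/(2\sin^2\pi\beta_1)$. The formula $\Sigma_*=\Sigma^\circ/4$ of that section gives $\Sigma_*=\pi^{-2}\sin^2(\pi\beta_1)\,\Gamma$.

## 4 A skew product and its application

This section proves (3.4) when $\gamma=0$ and the $D^i$ are stable. The mechanism is the one behind the hyperbolic secant law for windings of planar random walks [5].

Realize the clocks as constant multiples of the local times (2.4) of independent processes $Z^i$. The sum $Z=\sum Z^i$ has dimension $2$ and is positive at positive times. Let $H_t=\int_1^tZ_s^{-1}ds$, and let $t(v)$ be its inverse. Put
$$r_v=\log Z_{t(v)},\qquad\Theta^i_v=Z^i_{t(v)}/Z_{t(v)}.$$

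We use the known skew product for squared Bessel processes [19, 23]. By Itô's formula, $(r,\Theta)$ solves the martingale problem for
$$2\partial_r^2+2\sum_{i,j}\theta_i(1_{i=j}-\theta_j)\partial_i\partial_j+\sum_i(\delta_i-2\theta_i)\partial_i.$$
This problem is well posed, since the part in $\theta$ does not raise the degree of polynomials. Thus $r_v=r_0+2B'_v$ for a Brownian motion $B'$, and $\Theta$ is a Wright–Fisher diffusion.

By the beta-gamma algebra, $\Theta_0$ is independent of $r_0$ and is Dirichlet with parameters $\delta_i/2$ on the anomalous coordinates. This is the unique invariant law. So $\Theta$ is stationary, ergodic, and independent of $r$.

Define $\ell^i$ by (2.4) with $\Theta^i$ in place of $Z^i$. Since $Z$ is continuous and positive on $[1,\infty)$, a change of variables in (2.4) gives, with constants $c_i>0$,
$$E^i_{t(v)}-E^i_1=c_i\int_0^ve^{\beta_ir_z}\,d\ell^i_z. \tag{4.1}$$
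Intervals with integer endpoints are almost surely admissible for $\ell$. Indeed, the anomalous $\Theta^i$ do not vanish at fixed times, and the other conditions are preserved by the change of time.

We claim that $K^\infty([0,m])$ is integrable. Let $\mathsf h$ be the $\frac13$-Hölder seminorm of $\Theta$ on $[0,m]$. It has all moments, since $\Theta$ has bounded drift and diffusion coefficients. An interval on which all $\ell^i$ increase contains a zero of every $\Theta^i$, while some $\Theta^j$ is at least $1/N$ at its left endpoint. Its length is therefore at least $(N\mathsf h)^{-3}$. This gives $K^\infty([0,m])\le m(N\mathsf h)^3$.

Now (E) shows that $\Sigma^\infty([0,m])/m$ converges in $L^1$ to a positive definite matrix $\Sigma^\circ$.

For a deterministic continuous path $r$ on $[0,m]$, let $\Sigma_r$ be the covariance on $[0,m]$ for the clocks (4.1). It satisfies $|\Sigma_r|\le C(1+K^\infty([0,m]))$, uniformly in $r$. Fix $\eta>0$. Choose $m$ so large that $\mathbb E|\Sigma^\infty([0,m])-m\Sigma^\circ|\le\eta m$ and that $\eta m$ exceeds the constants in Theorem 3.3. There is then a number $M>0$ such that
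$$\mathbb E|\Sigma_r-m\Sigma^\circ|\le2\eta m\ \text{ if }\min r\ge M,\qquad \mathbb E|\Sigma_r|\le2\eta m\ \text{ if }\max r\le-M.$$
The first bound follows from Lemma 3.5 and dominated convergence, because any sequence of paths with $\min r\to\infty$ gives saturating clocks. For the second, the number of rounds is at most $\min\{K^\infty([0,m]),\,c_1e^{-\beta_1M}\ell^1_m\}$, whose mean tends to zero.

Condition on the actual path $r$, and sum over the windows $[km,(k+1)m]$ using Theorem 3.3(2). Put $O_v=\int_0^v1_{\{r_z>0\}}dz$. Let $n_v$ count the windows meeting $[0,v]$ in which $r$ visits $[-M,M]$. Then
$$\mathbb E\Bigl[\,\bigl|\Sigma([1,t(v)])-O_v\Sigma^\circ\bigr|\ \Big|\ r\Bigr]\le C\eta v+C_m(1+n_v). \tag{4.2}$$
Since $r$ is a Brownian motion, $n_v/v\to0$ in probability. The bound (4.2) also holds when $v$ is a function of $r$. This includes $v=H_t$, because $t=1+\int_0^{H_t}e^{r_z}dz$.

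Put $L=\log\lambda$. Brownian scaling and Laplace's method give
$$L^{-1}\log\Bigl(1+\int_0^{L^2v}e^{r_z}dz\Bigr)\Longrightarrow\max_{z\le v}2B'_z,$$
jointly with the rescaled path of $r$. Let $\zeta_\tau=\inf\{v:2B'_v>\tau\}$. Then, in finite-dimensional distributions,
$$L^{-2}\bigl(H_{\lambda^\tau},\,O_{H_{\lambda^\tau}}\bigr)\Longrightarrow\Bigl(\zeta_\tau,\ \int_0^{\zeta_\tau}1_{\{B'_z>0\}}dz\Bigr).$$
Deleting the negative excursions of $B'$ leaves a reflected Brownian motion. The second component is its first passage time above $\tau/2$. As a process in $\tau$, it has the law of $A_\tau/4$. Since $\eta$ is arbitrary, (4.2) proves (3.4) with $\Sigma_*=\Sigma^\circ/4$. $\square$

## 5 Linear response and its application

A weak force acts on each particle for an operational time that can be far larger than the number of rounds. Girsanov's theorem is therefore too crude. We use instead a bound on the time integral of the gradient itself, rather than of its square. For a backward solution, put
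$$\Lambda_i(J)=\int_J\|\nabla_iF_v\|\,dE^i_v.$$

**Lemma 5.1.** *Let $S$ be a proper subset and suppose that $E^k(I)\le1$ for all $k\notin S$. Put $\Lambda^*=\sum_{k\notin S}\Lambda_k$ and $g=\sup_I\|F-\Pi_SF\|$. In either setting,*
$$\sum_{i\in S}\Lambda_i(I)\le C\bigl(g+\Lambda^*(I)\bigr).$$

*Proof.* Let $G=F-\Pi_SF$. If $J\subset I$ has right endpoint $t$, then (3.1) and Gronwall's inequality give
$$\sup_J\|G\|+\Bigl(\sum_i\int_J\|\nabla_iG\|^2dE^i\Bigr)^{1/2}\le C\bigl(\|G_t\|+\Lambda^*(J)\bigr). \tag{5.1}$$

We use induction on $|S|$, the empty set being trivial. Split $I$ into intervals $J_m=[t_{m-1},t_m]$, $1\le m\le n$, so that $\min_{i\in S}E^i(J_m)$ equals $1$ for $m\ge2$ and is at most $1$ for $m=1$. Put $g_m=\|G_{t_m}\|$.

Let $j\in S$ attain the minimum on $J_m$. Bound $\Lambda_j(J_m)$ by the Cauchy–Schwarz inequality and (5.1). Apply the induction hypothesis to $S\setminus\{j\}$, noting that $\|F-\Pi_{S\setminus\{j\}}F\|\le\|G\|$. This gives
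$$\sum_{i\in S}\Lambda_i(J_m)\le C\bigl(g_m+\Lambda^*(J_m)\bigr).$$

It remains to bound $\sum g_m$. On $J_m$ with $m\ge2$, write $F=F'+F''$, where the backward solutions $F'$ and $F''$ have terminal values $G_{t_m}$ and $\Pi_SF_{t_m}$. By Lemma 3.1 and (2.3), we have $\|F'-\Pi_SF'\|\le\rho g_m$ at $t_{m-1}$, for a constant $\rho<1$.

Let $e_m=\sum_{k\notin S}E^k(J_m)$. By (2.3), the quantity $\Lambda^*(J_m)$ for $F'$ is at most $\sqrt{e_m}\,g_m$. Applying (5.1) to $F''$ now yields
$$g_{m-1}\le\rho g_m+C\bigl(\Lambda^*(J_m)+\sqrt{e_m}\,g_m\bigr)\le\tfrac{1+\rho}2\,g_m+C\bigl(\Lambda^*(J_m)+e_mg\bigr).$$
Sum over $m$ and use $\sum e_m\le N$. $\square$

On a short interval with slow index $j$, take $S=\{j\}^c$. The lemma gives
$$\sum_i\Lambda_i\le C\Bigl(\sup\|F-\Pi_SF\|+\mathcal D^{1/2}\Bigr). \tag{5.2}$$
On an exact round, the right side is at most $C\mathcal D^{1/2}$, by Lemma 3.1.

*Proof of Theorem 3.7.* Up to a constant factor, $\mathcal H$ is the space of setting (II). It equals $L^2(dy\otimes\mu)$ also for $y=\varepsilon x_j$, with any $j$. For $S=\{j\}^c$, the operator $\Pi_S$ integrates out the shape at fixed $x_j$.

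*Step 1. Stability.* For fixed clocks, the usual energy estimate shows that $P^\varepsilon$ is bounded on $\mathcal H$. Duhamel's formula reads
$$P^\varepsilon_{[s,t]}F-P_{[s,t]}F=\varepsilon\sum_i\int_s^tP^\varepsilon_{[s,v]}\bigl(b_i(\varepsilon x_i)\cdot\nabla_iF_v\bigr)dE^i_v.$$
By (5.2), the supremum $m^*$ of $\|P^\varepsilon_J\|$ over subintervals of a short interval satisfies $m^*\le1+C\varepsilon m^*$. So for small $\varepsilon$,
$$\|P^\varepsilon_J-P_J\|\le C\varepsilon\quad\text{for short }J. \tag{5.3}$$
On an exact round we obtain more:
$$\|P^\varepsilon_JF\|\le(\|F\|^2-2\mathcal D)^{1/2}+C\varepsilon\mathcal D^{1/2}\le(1+C\varepsilon^2)\|F\|.$$
Hence $P^\varepsilon_J$ is uniformly bounded for $J\subset I$.

For a Schwartz function $\psi$ and short $J$, (5.3) and the moment bound on $\Delta(J)$ give
$$\|P^\varepsilon_J[\psi(\varepsilon\bar x)]-\psi(\varepsilon\bar x)\|+\|\psi(\varepsilon x_j)-\psi(\varepsilon\bar x)\|\le C_\psi\varepsilon. \tag{5.4}$$
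We may therefore discard the last short piece of $I$. Assume that $I$ consists of exact rounds $[t_{k-1},t_k]$, $1\le k\le K$.

*Step 2. The shape stays near equilibrium.* Take $p\in\mathcal H$ with $\|p\|=1$, and put $p_v=(P^\varepsilon_{[t_0,v]})^*p$. In round $k$, let $j$ be slow, let $S=\{j\}^c$, and let $d_k$ be the supremum of $\|p_v-\Pi_Sp_v\|$.

The adjoint of $P_J$ is the transition operator for the reversed clocks. So Lemma 3.1, (2.3) and (5.3) give
$$d_k^2\le C\bigl(\|p_{t_{k-1}}\|^2-\|p_{t_k}\|^2+\varepsilon\bigr).$$
Since $K\le R\varepsilon^{-2}$, the Cauchy–Schwarz inequality yields
$$\varepsilon^2\sum_kd_k\le C\sqrt\varepsilon. \tag{5.5}$$

*Step 3. One round.* Let $F_v=\bar x+\chi_{[v,t_K]}$ be the vector-valued backward solution, and put $g^i=F-x_i$. By (3.2), the functions $g^i$ are bounded in every $L^p(\mu)$ with $p<\infty$. By (5.2), $\sum_i\Lambda_i\le C$ on each round.

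The symmetry assumption makes the following matrices scalar, the integrals being over round $k$:
$$M^i_k\,\mathrm{Id}=\int\mu(\nabla_iF)\,dE^i,\qquad h^i_k\,\mathrm{Id}=\tfrac12\mu(g^i\otimes g^i)\big|_{t_k},\qquad c_k\,\mathrm{Id}=2\sum_l\int\mu(\nabla_lF\,\nabla_lF^T)\,dE^l.$$
They are all bounded, and $\sum c_k=\sigma(I)+O(1)$ by the proof of Theorem 3.3. Differentiating $\mu(|g^i|^2)$ and integrating by parts gives, for every $i$,
$$M^i_k+h^i_k-h^i_{k-1}=c_k/2. \tag{5.6}$$

Let $\Psi$ be a Schwartz function. In round $k$, use the test function
$$\omega_v=\Psi(\varepsilon x_j)+\varepsilon\nabla\Psi(\varepsilon x_j)\cdot g^j_v.$$
The terms of order $\varepsilon$ cancel because $F$ is a backward solution. Thus
$$d\omega+\sum_i(L_i+\varepsilon b_i\cdot\nabla_i)\omega\,dE^i=\varepsilon^2\nabla^2\Psi:\bigl(\mathrm{Id}+2\nabla_jg^j-\nabla_jV\otimes g^j\bigr)dE^j+\varepsilon^2\sum_i\bigl((b_i\cdot\nabla_i)F\bigr)\cdot\nabla\Psi\,dE^i+O(\varepsilon^3)\,dE^j.$$
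Here $\Psi$ is evaluated at $\varepsilon x_j$, the field $b_i$ at $\varepsilon x_i$, and the error is measured in $\mathcal H$. By Itô's formula, the pairing of the right side with $p_v$ equals $d\langle p_v,\omega_v\rangle$.

Taylor's formula also gives
$$\Psi(\varepsilon F)=\omega+\tfrac{\varepsilon^2}2\nabla^2\Psi:(g^j\otimes g^j)+O(\varepsilon^3).$$

In the pairing with $p_v$, replace each second-order term by its image under $\Pi_S$. The total cost in the round is $O(\varepsilon^2d_k)$. Within that image, replace $b_i(\varepsilon x_i)$ by $b_i(\varepsilon x_j)$, at cost $O(\varepsilon^3)$. Integration by parts shows that
$$\mu\bigl(\mathrm{Id}+2\nabla_jg^j-\nabla_jV\otimes g^j\bigr)=\mu(\nabla_jF).$$

Write $[\psi]_k=\langle p_{t_k},\psi(\varepsilon\bar x)\rangle$. By (5.4), we have $\langle p_v,\psi(\varepsilon x_j)\rangle=[\psi]_k+O(\varepsilon)$ throughout the round. The increment of $\langle p_v,\Psi(\varepsilon F_v)\rangle$ over the round is therefore
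$$\varepsilon^2\Bigl((M^j_k+h^j_k-h^j_{k-1})[\Delta\Psi]_k+\sum_iM^i_k\,[b_i\cdot\nabla\Psi]_k\Bigr)+O\bigl(\varepsilon^2(d_k+\varepsilon)\bigr).$$
By (5.6), this equals
$$\varepsilon^2c_k[\mathcal L\Psi]_k-\varepsilon^2\sum_i(h^i_k-h^i_{k-1})[b_i\cdot\nabla\Psi]_k+O\bigl(\varepsilon^2(d_k+\varepsilon)\bigr). \tag{5.7}$$

*Step 4. Summation.* In round $k$, take $\Psi=\Psi_k=T_{\varepsilon^2(c_{k+1}+\dots+c_K)}f$. These functions are bounded in the Schwartz space, and in that space
$$\Psi_{k-1}-\Psi_k=\varepsilon^2c_k\mathcal L\Psi_k+O(\varepsilon^4).$$
So the first term of (5.7) cancels, up to $O(\varepsilon^3)$, in the increments of $\langle p_{t_k},\Psi_k(\varepsilon F_{t_k})\rangle$.

By (5.4), $[b_i\cdot\nabla\Psi_k]_k$ changes by $O(\varepsilon)$ from one round to the next. Summation by parts bounds the sum of the second terms by $C(\varepsilon^2+\varepsilon^3K)=O(\varepsilon)$. The remainders sum to $O(\sqrt\varepsilon)$, by (5.5).

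At the two ends, replacing $F$ by $\bar x$ costs $O(\varepsilon)$. Replacing $\sum c_k$ by $\sigma(I)$ costs $O(\varepsilon^2)$. Taking the supremum over $p$ proves part 1.

For part 2, condition on the clocks. Apply part 1 successively to consecutive time intervals, using the Markov property and the boundedness of $P^\varepsilon$. By (3.4), the quantities $\varepsilon^2K$ are tight and the rescaled covariances converge jointly. Hence the rescaled centre converges to $Y^\circ_{\sigma_*A_\tau}$, where $Y^\circ$ has generator $\mathcal L$ and is independent of $A$. By the time-change formula for stochastic integrals [11, 14], this process solves (3.7). $\square$

## References

1. Alexander, K. S., Berger, Q. Local asymptotics for the first intersection of two independent renewals. Electron. J. Probab. 21, no. 68 (2016).
2. Bakry, D., Gentil, I., Ledoux, M. Analysis and Geometry of Markov Diffusion Operators. Springer (2014).
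3. Bauschke, H. H. A norm convergence result on random products of relaxed projections in Hilbert space. Trans. Amer. Math. Soc. 347, 1365–1373 (1995).
4. Beghin, L., Macci, C., Ricciuti, C. Random time-change with inverses of multivariate subordinators: governing equations and fractional dynamics. Stochastic Process. Appl. 130 (2020). arXiv:1912.09432.
5. Bélisle, C. Windings of random walks. Ann. Probab. 17, 1377–1402 (1989).
6. Bertoin, J. Lévy Processes. Cambridge University Press (1996).
7. Bingham, N. H., Goldie, C. M., Teugels, J. L. Regular Variation. Cambridge University Press (1987).
8. Chen, Z.-Q. Time fractional equations and probabilistic representation. Chaos Solitons Fractals 102, 168–174 (2017).
9. Chiarini, A., Floreani, S., Sau, F. Fractional kinetics equation from a Markovian system of interacting Bouchaud trap models. arXiv:2302.10156.
10. Güntürk, C. S., Thao, N. T. Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements. arXiv:1901.07516.
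11. Hahn, M., Kobayashi, K., Umarov, S. SDEs driven by a time-changed Lévy process and their associated time-fractional order pseudo-differential equations. J. Theoret. Probab. 25, 262–279 (2012).
12. Hawkes, J. Intersections of Markov random sets. Z. Wahrsch. Verw. Gebiete 37, 243–251 (1977).
13. Kipnis, C., Varadhan, S. R. S. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. Comm. Math. Phys. 104, 1–19 (1986).
14. Kobayashi, K. Stochastic calculus for a time-changed semimartingale and the associated stochastic differential equations. J. Theoret. Probab. 24, 789–820 (2011).
15. Lomholt, M. A., Lizana, L., Metzler, R., Ambjörnsson, T. Microscopic origin of the logarithmic time evolution of aging processes in complex systems. Phys. Rev. Lett. 110, 208301 (2013).
16. Meerschaert, M. M., Scheffler, H.-P. Triangular array limits for continuous time random walks. Stochastic Process. Appl. 118, 1606–1633 (2008).
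17. Molchanov, S. A., Ostrovskii, E. Symmetric stable processes as traces of degenerate diffusion processes. Theory Probab. Appl. 14, 128–131 (1969).
18. Otto, F., Reznikoff, M. G. A new criterion for the logarithmic Sobolev inequality and two applications. J. Funct. Anal. 243, 121–157 (2007).
19. Pal, S. Analysis of market weights under volatility-stabilized market models. Ann. Appl. Probab. 21, 1180–1213 (2011).
20. Revuz, D., Yor, M. Continuous Martingales and Brownian Motion, 3rd ed. Springer (1999).
21. Sanders, L. P., Lomholt, M. A., Lizana, L., Fogelmark, K., Metzler, R., Ambjörnsson, T. Severe slowing-down and universality of the dynamics in disordered interacting many-body systems: ageing and ultraslow diffusion. New J. Phys. 16, 113050 (2014). arXiv:1311.3790.
22. Schilling, R. L., Song, R., Vondraček, Z. Bernstein Functions, 2nd ed. De Gruyter (2012).
23. Warren, J., Yor, M. The Brownian burglar: conditioning Brownian motion by its local time process. Séminaire de Probabilités XXXII, 328–342 (1998).
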